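\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of existence and uniqueness in\\
mean field type control with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Achdou and Lauri\`ere: the system of
mean field type control with congestion has a unique weak solution, which is
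characterized by two optimization problems in duality. No duality theorem is
used. A maximizing sequence is made to converge almost everywhere, and Fatou's
lemma then gives both the Fokker-Planck equation and the equality of the optimal
values. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Large populations of interacting agents are commonly described by one of two
limit models. In the mean field games of J-M.~Lasry and P-L.~Lions \cite{LL},
each agent optimizes against a distribution of states that it cannot influence.
In mean field type control, see R.~Carmona et al.\ \cite{CDL} and A.~Bensoussan
et al.\ \cite{BFY}, one feedback law is chosen for everybody, and its effect on
the distribution is part of the optimization. Both models couple a backward
Hamilton-Jacobi equation with a forward Fokker-Planck equation.

Congestion, in the sense of P-L.~Lions \cite{PLL}, means that moving is more
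expensive in a crowd. The Hamiltonian then becomes singular where the density
vanishes. For the control problem, P.~J.~Graber \cite{Gr} obtained solutions on
short horizons. Y.~Achdou and M.~Lauri\`ere \cite{AL} proved existence and
uniqueness of weak solutions on any horizon, and characterized them
variationally, by the method of P.~Cardaliaguet et al.\ \cite{CCN,CGPT}. The
corresponding game, which is not variational, was solved by Y.~Achdou and
A.~Porretta \cite{AP} by approximation and parabolic compactness. For related
first order systems, let us mention the minimax approach of \cite{OPS} and the
recent monotone operator approach of \cite{GU}; neither treats the problem
considered here.

\bigskip

The purpose of this paper is to prove the main result of \cite{AL} (Theorems 5.1
and 5.2 there, and also here) by simpler means. The proof in \cite{AL} relies on
the Fenchel-Rockafellar theorem, on conjugates and semicontinuity of convex
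functionals of measures, on a case by case study of the continuity of the optimal
density, on a H\"older estimate in time, and on an anisotropic regularization
with a commutator lemma. None of these is needed below. We take convex
combinations of a smooth maximizing sequence, so that it converges almost
everywhere, and we \emph{define} the density and the flux as the gradient of the
integrand at the limit. Concavity and Fatou's lemma give one inequality,
(\ref{eq:key}), which contains the integrability of this pair, the Fokker-Planck
equation and the absence of a duality gap. A second inequality, (\ref{eq:gap}),
obtained by a convolution in space, gives the optimality conditions and
uniqueness. Beyond standard real analysis, we only use two textbook facts on convex
functions in finite dimension.

The optimization problems, the notion of solution and the plan of comparing a
subsolution with a regularized density come from \cite{AL,CGPT}; for
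regularization in space only, see \cite{Po,AP}, and for defect measures of
subsolutions, see \cite{OPS}. The passage to convex combinations goes back to
J.~Koml\'os \cite{Ko}, and we use it in the form popularized by \cite{DS}.
Finding a dual optimizer in this way and differentiating to get the primal one is
a familiar strategy in utility maximization \cite{KS}. Inequality (\ref{eq:key})
is an analogue of the Pythagorean inequalities for generalized entropy
projections \cite{To,CM}. The logarithmic estimate in Lemma~\ref{lem:pos} is
standard, see \cite{Po}. We are not aware of an earlier proof that combines these
ideas for the present system.

\subsection{Model and assumptions}

Let $\T^d=\R^d/\mathbb{Z}^d$ and $Q=(0,T)\times\T^d$. We consider
\begin{gather}
\partial_t u+\nu\Delta u+H(x,m,Du)+mH_m(x,m,Du)=0\quad\hbox{in }Q,\label{eq:HJ}\\
\partial_t m-\nu\Delta m+\diver\bigl(mH_p(x,m,Du)\bigr)=0\quad\hbox{in }Q,\label{eq:FP}\\
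m(0,\cdot)=m_0,\qquad u(T,\cdot)=u_T.\label{eq:BC}
\end{gather}
The exponent conjugate to $r>1$ is written $r^*$. The following assumptions are
in force throughout.
\begin{description}
\item[H1] For some $\beta>1$ and $0\le\alpha<1$,
\[
H(x,m,p)=-\frac{|p|^\beta}{m^\alpha}+\ell(x,m),\qquad m>0.
\]
Thus $H(x,m,p)=\min_v\,(v\cdot p+L(x,m,v))$, with the unique minimizer
$v=H_p(x,m,p)$, where
$L(x,m,v)=(\beta-1)\beta^{-\beta^*}m^{\frac{\alpha}{\beta-1}}|v|^{\beta^*}+\ell(x,m)$.
\item[H2] The cost $\ell:\T^d\times\R_+\to\R_+$ is continuous, and $\cC^1$ in $m$
for $m>0$. The function $F(x,m)=m\ell(x,m)$ is strictly convex in $m$, and for
some $q>1$ and $C_1>0$,
\[
C_1^{-1}m^{q-1}-C_1\le\ell(x,m)\le C_1m^{q-1}+C_1 .
\]
\item[H3] $m_0\in\cC^1(\T^d)$ is a positive probability density, and
$u_T\in\cC^2(\T^d)$.
\item[H4] $\nu\ge0$. If $\alpha=0$, then $\nu>0$ and $\beta\le2$.
\end{description}

\begin{remark}
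These assumptions are implied by those of \cite{AL}, where one always has $\nu>0$
and $q^*\le\beta\le2$, together with a Lipschitz condition on $\ell$ in $x$ and
bounds on $m\ell_m$. Variable diffusion matrices, which are mentioned in a remark
of \cite{AL} but are outside the hypotheses of its theorems, are not considered
here.
\end{remark}

The products $mH$, $mH_p$, $m^2H_m$ and $mL$ are set to $0$ when $m=0$. We write
$f=\partial F/\partial m$, with $f(x,0)=\ell(x,0)$. By convexity,
\begin{equation}\label{eq:f}
0\le\ell(x,0)\le f(x,m)\le2\ell(x,2m)\le C(1+m^{q-1}).
\end{equation}
With $P=\partial_t+\nu\Delta$, equation (\ref{eq:HJ}) reads $Pu=g(x,m,Du)$, where
\begin{equation}\label{eq:g}
g(x,m,p)=-H-mH_m=(1-\alpha)\frac{|p|^\beta}{m^\alpha}-f(x,m)\quad\hbox{for }m>0 .
\end{equation}
We also set $g(x,0,0)=-\ell(x,0)$.

\subsection{The control problem behind (\ref{eq:HJ})-(\ref{eq:BC})}

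This paragraph serves only as motivation. If all the agents follow
$dX_t=v(t,X_t)dt+\sqrt{2\nu}\,dB_t$, their density solves
$\partial_tm-\nu\Delta m+\diver(mv)=0$. A planner chooses $v$ so as to minimize
\[
\int_QmL(x,m,v)+\int_{\T^d}m(T)u_T .
\]
The problem is convex in terms of $m$ and the flux $z=mv$. Formally, $u$ is the
multiplier of the constraint, the optimal feedback is $H_p(x,m,Du)$, and
(\ref{eq:HJ}) expresses optimality with respect to $m$.

\section{Two problems in duality}

The first integrand is
\[
K(x,\gamma,p)=\min_{m\ge0}\bigl(m\gamma+mH(x,m,p)\bigr).
\]
The second one is $\tL(x,m,z)=mL(x,m,z/m)$ for $m>0$, extended by $0$ at
$(m,z)=(0,0)$ and by $+\infty$ elsewhere. For $m\ge0$,
\begin{equation}\label{eq:G}
\tL(x,m,z)=G(m,z)+F(x,m),\qquad
G(m,z)=\sup_{p\in\R^d}\bigl(-z\cdot p-m^{1-\alpha}|p|^\beta\bigr).
\end{equation}
Hence $G$ and $\tL(x,\cdot)$ are nonnegative, convex and lower semicontinuous.
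For $Y=(\gamma,p)$ and $W=(m,z)$, we introduce the gap
\[
E(x,Y,W)=\tL(x,W)+W\cdot Y-K(x,Y).
\]

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $E\ge0$ and $K\le0$, and $K(x,Y)$ is bounded when $Y$ is bounded.
\item $E(x,Y,W)=0$ if and only if $z=mH_p(x,m,p)$ and
\[
\hbox{either}\quad m>0,\ \ \gamma=g(x,m,p),\qquad\hbox{or}\quad
m=0,\ \ \gamma\ge\lim_{r\to0^+}g(x,r,p).
\]
In this case $K(x,Y)=-m^2H_m(x,m,p)$ and
$\tL(x,W)=(\beta-1)m^{1-\alpha}|p|^\beta+F(x,m)$.
\item $K(x,\cdot)$ is concave and differentiable, and $\nabla K(x,Y)$ is the only
$W$ such that $E(x,Y,W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let us minimize $\tL(x,W)+W\cdot Y$. For fixed $m\ge0$, the only optimal $z$ is
$mH_p$, and the value is $m\gamma-m^{1-\alpha}|p|^\beta+F(x,m)$. This is a
continuous and strictly convex function of $m\ge 0$, which vanishes at $0$, grows
like $m^q$ uniformly in $x$, and has derivative $\gamma-g(x,m,p)$. Points 1 and 2
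follow, as does the uniqueness of the minimizer $W$.

In particular, $Y\mapsto-K(x,-Y)$ is the convex conjugate of $\tL(x,\cdot)$. The
subgradients of the conjugate of a proper lower semicontinuous convex function
are the points at which the supremum defining the conjugate is attained
\cite[Theorem 23.5]{Ro}. A finite convex function is differentiable wherever it
has only one subgradient \cite[Theorem 25.1]{Ro}. This proves point 3.
\end{proof}

The function $K$ is Borel, as an infimum of continuous functions, and so is
$\nabla K$. Writing $E\ge0$ with $Y=-R(1,z/|z|)$, or $Y=(-R,0)$ if $z=0$, we see
that for every $R>0$,
\begin{equation}\label{eq:super}
\tL(x,m,z)\ge R(m+|z|)-C_R .
\end{equation}

The first problem is set on
$\cK_0=\{\phi\in\cC^2(\overline Q):\phi(T,\cdot)=u_T\}$:
\begin{equation}\label{eq:PA}
M=\sup_{\phi\in\cK_0}\cA(\phi),\qquad
\cA(\phi)=\int_QK(x,P\phi,D\phi)+\int_{\T^d}m_0\,\phi(0).
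\end{equation}
The functional $\cA$ is finite and concave. (In \cite{AL} the minimum over $m$ is
taken outside the integral, which is the same thing, since the pointwise
minimizer is measurable and bounded.)

For the second problem, let $\cK_1$ be the set of
$(m,z)\in L^1(Q)\times L^1(Q;\R^d)$, $m\ge0$, which solve
$\partial_tm-\nu\Delta m+\diver z=0$, $m(0)=m_0$, that is,
\begin{equation}\label{eq:K1}
\int_{\T^d}m_0\,\xi(0)+\int_Q(mP\xi+z\cdot D\xi)=0
\quad\hbox{for all }\xi\in\cC^2(\overline Q)\hbox{ with }\xi(T)=0 .
\end{equation}
For $\zeta\in\cC^2(\T^d)$, it follows that
\begin{equation}\label{eq:mt}
\int_{\T^d}m(t)\zeta=\int_{\T^d}m_0\zeta
+\int_0^t\!\!\int_{\T^d}(\nu m\Delta\zeta+z\cdot D\zeta)
\end{equation}
for a.e.\ $t$. We use the right-hand side, which is continuous in $t$, to define
the left-hand side for all $t\in[0,T]$. The second problem is
\begin{equation}\label{eq:PB}
\inf_{(m,z)\in\cK_1}\cB(m,z),\qquad
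\cB(m,z)=\int_Q\tL(x,m,z)+\int_{\T^d}m(T)u_T .
\end{equation}

Let $\rho_\ep\ge0$ be a standard even mollifier on $\T^d$. A subscript $\ep$
denotes convolution with $\rho_\ep$ in the variable $x$ alone. If
$(m,z)\in\cK_1$, then (\ref{eq:mt}) shows that
$m_\ep\in W^{1,1}(0,T;\cC^2(\T^d))$, that $m_\ep(t)$ is a probability density for
all $t$, and that
\begin{equation}\label{eq:moll}
\partial_tm_\ep-\nu\Delta m_\ep+\diver z_\ep=0,\qquad m_\ep(0)=\rho_\ep\star m_0 .
\end{equation}
It also shows that $\int m_\ep(T)u_T\to\int m(T)u_T$, because
$\rho_\ep\star u_T\to u_T$ in $\cC^2(\T^d)$.

The next lemma is needed only for $\alpha=0$.

\begin{lemma}\label{lem:pos}
Suppose that $\nu>0$, $(m,mw)\in\cK_1$ and $(1+m)|w|^2\in L^1(Q)$. Then $m>0$
almost everywhere.
\end{lemma}

\begin{proof}
Set $z=mw$ and $k=m|w|^2$, so that $|z_\ep|^2\le m_\ep k_\ep$ by the
Cauchy-Schwarz inequality. For $0<\delta<1$, (\ref{eq:moll}) gives
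\[
\frac{d}{dt}\int_{\T^d}\log(m_\ep+\delta)
=\int_{\T^d}\frac{\nu|Dm_\ep|^2-z_\ep\cdot Dm_\ep}{(m_\ep+\delta)^2}
\ge-\frac1{4\nu}\int_{\T^d}\frac{k_\ep}{m_\ep+\delta}.
\]
We integrate twice in time and let $\ep\to0$. Since
$k_\ep/(m_\ep+\delta)\to k/(m+\delta)\le|w|^2$ in $L^1(Q)$,
\[
T\log(\min m_0)-\frac T{4\nu}\int_Q|w|^2\le\int_Q\log(m+\delta)
\le|\{m=0\}|\log\delta+\int_Qm .
\]
Letting $\delta\to0$ shows that $|\{m=0\}|=0$.
\end{proof}

\section{A priori estimates and a convergent maximizing sequence}

\begin{lemma}\label{lem:est}
There are constants $c,C>0$ such that for all $\phi\in\cK_0$, with $\gamma=P\phi$,
\begin{gather}
\cA(\phi)+c\int_Q\bigl(\gamma^++(\gamma^-)^{q^*}+|D\phi|^\beta\bigr)\le C,
\label{eq:est1}\\
\sup_t\|\phi(t)\|_{L^1(\T^d)}\le\|u_T\|_{L^1(\T^d)}+\|\gamma\|_{L^1(Q)}.
\label{eq:est2}
\end{gather}
In particular, $M$ is finite.
\end{lemma}

\begin{proof}
An integration by parts gives
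\[
\cA(\phi)=\int_{\T^d}m_0u_T
+\int_Q\bigl(K(x,\gamma,D\phi)-m_0\gamma-\nu Dm_0\cdot D\phi\bigr).
\]
Choosing $m=m_0/2+\delta(\gamma^-)^{q^*-1}$ in the definition of $K$, we find,
with $C$ independent of $\delta>0$,
\[
K(x,\gamma,p)-m_0\gamma\le-\frac{m_0}2\gamma-(\delta-C\delta^q)(\gamma^-)^{q^*}
-\Bigl(\frac{m_0}2\Bigr)^{1-\alpha}|p|^\beta+C .
\]
Fix $\delta$ such that $\delta>C\delta^q$. Since $\min m_0>0$, Young's inequality
absorbs the terms $m_0\gamma^-/2$ and $\nu Dm_0\cdot D\phi$, and (\ref{eq:est1})
follows. Finally, (\ref{eq:est2}) comes from Duhamel's formula
$\phi(t)=e^{\nu(T-t)\Delta}u_T-\int_t^Te^{\nu(s-t)\Delta}\gamma(s)ds$, since the
heat semigroup is a contraction in $L^1(\T^d)$.
\end{proof}

The positive part of $P\phi$ is controlled in $L^1$ only. In place of weak
compactness we use the following classical fact \cite{Ko,DS}, whose proof we
recall.

\begin{lemma}\label{lem:komlos}
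If $(V_n)$ is bounded in $L^1(Q;\R^N)$, there exist
$U_n\in\conv\{V_k:k\ge n\}$ which converge almost everywhere.
\end{lemma}

\begin{proof}
Let $\Psi(y)=(1+|y|^2)^{1/2}$, and let $i_n$ be the infimum of $\int_Q\Psi(U)$
over $U\in\conv\{V_k:k\ge n\}$. The sequence $(i_n)$ is nondecreasing and has a
finite limit $i$. Choose $U_n$ in this convex hull with
$\int_Q\Psi(U_n)\le i_n+1/n$. For $k\ge n$,
\[
\int_Q\Bigl(\Psi(U_n)+\Psi(U_k)-2\Psi\bigl(\tfrac12(U_n+U_k)\bigr)\Bigr)
\le i-i_n+\frac2n .
\]
By strict convexity, the integrand is nonnegative, and it is at least some
$c(R,\eta)>0$ where $|U_n|,|U_k|\le R$ and $|U_n-U_k|\ge\eta$. The set where
$|U_n|$ or $|U_k|$ exceeds $R$ has measure at most $C/R$. Hence $(U_n)$ is Cauchy
in measure, and we pass to a subsequence.
\end{proof}

\begin{lemma}\label{lem:seq}
There exist a maximizing sequence $(\phi_n)$ for (\ref{eq:PA}) and functions
\begin{equation}\label{eq:spaces}
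\begin{gathered}
\phi\in L^\beta(0,T;W^{1,\beta}(\T^d))\cap L^\infty(0,T;L^1(\T^d)),\\
\gamma\in L^1(Q)\quad\hbox{with}\quad\gamma^-\in L^{q^*}(Q),
\end{gathered}
\end{equation}
such that $(\phi_n,P\phi_n,D\phi_n)\to(\phi,\gamma,D\phi)$ a.e.\ and
$(\phi_n,(P\phi_n)^-,D\phi_n)\to(\phi,\gamma^-,D\phi)$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est} and the Poincar\'e-Wirtinger inequality, for any maximizing
sequence, $(\phi_n,P\phi_n)$ is bounded in the norms appearing in
(\ref{eq:spaces}). Apply Lemma~\ref{lem:komlos} to
$V_n=(\phi_n,P\phi_n,D\phi_n)$. Since $\cA$ is concave, the convex combinations
again form a maximizing sequence, which we still call $(\phi_n)$. The functions
$\phi_n$, $D\phi_n$ and $(P\phi_n)^-$ converge a.e.\ and are bounded in $L^r(Q)$
for some $r>1$, so they converge in $L^1(Q)$. This identifies the limit of
$D\phi_n$, and (\ref{eq:spaces}) follows from Fatou's lemma.
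\end{proof}

\section{A relaxed problem}

\subsection{Definition and a duality inequality}

For $(\phi,\gamma)$ as in (\ref{eq:spaces}), the formula
\[
\Lambda(\xi)=\int_{\T^d}u_T\,\xi(T)
-\int_Q\bigl(\phi\,\partial_t\xi+\nu D\phi\cdot D\xi+\gamma\xi\bigr)
\]
defines a continuous linear form on $X=W^{1,1}(0,T;\cC^1(\T^d))$. Let $\cK$ be the
set of such pairs which satisfy $P\phi\ge\gamma$ and $\phi(T)\le u_T$ in the sense
of distributions, that is (as in \cite{CGPT}),
\begin{equation}\label{eq:sub}
\Lambda(\xi)\ge0\quad\hbox{for all nonnegative }\xi\in\cC_c^\infty((0,T]\times\T^d).
\end{equation}
Then $\Lambda(\xi)\ge0$ for every nonnegative $\xi\in X$ with $\xi(0)=0$: extend
$\xi$ by $0$ for $t<0$ and mollify it, using in time a kernel supported in
$[\ep,2\ep]$.

For $0<h<T$, let $\chi_h(t)=(1-t/h)^+$.

\begin{lemma}\label{lem:trace}
Let $(\phi,\gamma)\in\cK$. There is a finite measure $\phi(0^+)$ on $\T^d$ such
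that for all $\xi\in X$,
\begin{equation}\label{eq:trace}
\langle\phi(0^+),\xi(0)\rangle
=\lim_{h\to0}\frac1h\int_0^h\!\!\int_{\T^d}\phi(t,x)\xi(0,x)\,dxdt
=\lim_{h\to0}\Lambda(\chi_h\xi).
\end{equation}
The linear form $\mu(\xi)=\Lambda(\xi)-\langle\phi(0^+),\xi(0)\rangle$ satisfies
$\mu(\xi)\ge0$ for all nonnegative $\xi\in X$.
\end{lemma}

\begin{proof}
By the definition of $\Lambda$, the two quantities under the limits differ by
$o(1)$. The first one is bounded by
$\|\phi\|_{L^\infty(0,T;L^1)}\|\xi(0)\|_\infty$. If $\xi\ge0$ and $h<h'$, then
$\Lambda(\chi_h\xi)\le\Lambda(\chi_{h'}\xi)\le\Lambda(\xi)$, because
$(\chi_{h'}-\chi_h)\xi$ and $(1-\chi_{h'})\xi$ are nonnegative and vanish at
$t=0$. So the limits exist and are at most $\Lambda(\xi)$. By linearity they exist
for all $\xi\in X$, and the bound above shows that they are given by a measure.
\end{proof}

The relaxed problem is
\begin{equation}\label{eq:PJ}
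\sup_{(\phi,\gamma)\in\cK}J(\phi,\gamma),\qquad
J(\phi,\gamma)=\int_QK(x,\gamma,D\phi)+\langle\phi(0^+),m_0\rangle\in[-\infty,+\infty).
\end{equation}

\begin{remark}\label{rem:K}
In \cite{AL}, $\gamma$ may also have a nonnegative singular part. It does not enter
$J$, and discarding it preserves the constraint, so (\ref{eq:PJ}) is the same
problem; in Theorem~\ref{thm:char}, $\gamma$ then stands for the absolutely
continuous part. The maximizers in \cite{AL} are moreover normalized by
$\gamma\le-\ell(x,0)$ on $\{D\phi=0\}$. We shall not impose this, but by
(\ref{eq:f}) it holds for the maximizer $\gamma=g(x,m,D\phi)$ of
Theorem~\ref{thm:char}.
\end{remark}

\begin{lemma}\label{lem:gap}
Let $(\phi,\gamma)\in\cK$ and $W=(m,z)\in\cK_1$ be such that $J(\phi,\gamma)$ and
$\cB(m,z)$ are finite, and let $Y=(\gamma,D\phi)$. Then $m\in L^q(Q)$ and
\begin{equation}\label{eq:gap}
\int_QE(x,Y,W)+\limsup_{\ep\to0}\mu(m_\ep)\le\cB(m,z)-J(\phi,\gamma).
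\end{equation}
Both terms on the left are nonnegative, so $J\le\cB$ on $\cK\times\cK_1$.
\end{lemma}

\begin{proof}
By (\ref{eq:G}) and H2, $m\in L^q(Q)$. Hence $m_\ep\to m$ in $L^q(Q)$ and
$\int_QF(x,m_\ep)\to\int_QF(x,m)$. By Jensen's inequality,
$\int_QG(W_\ep)\le\int_QG(W)$. Therefore
\begin{equation}\label{eq:jensen}
\limsup_{\ep\to0}\int_Q\tL(x,W_\ep)\le\int_Q\tL(x,W).
\end{equation}
From (\ref{eq:moll}), for a.e.\ $t$,
\[
\int_{\T^d}\bigl(\phi\,\partial_tm_\ep+\nu D\phi\cdot Dm_\ep+\gamma m_\ep\bigr)
=\int_{\T^d}(z_\ep\cdot D\phi+\gamma m_\ep)=\int_{\T^d}W_\ep\cdot Y .
\]
We integrate $E(x,Y,W_\ep)\ge0$ first in $x$, then in $t$, and obtain
\begin{multline*}
\int_QE(x,Y,W_\ep)+\mu(m_\ep)=\int_Q\tL(x,W_\ep)+\int_{\T^d}m_\ep(T)u_T\\
-\int_QK(x,Y)-\langle\phi(0^+),\rho_\ep\star m_0\rangle .
\end{multline*}
By (\ref{eq:jensen}) and the uniform convergence of $\rho_\ep\star m_0$, the upper
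limit of the right-hand side is at most $\cB(m,z)-J(\phi,\gamma)$. Since
$W_\ep\to W$ in $L^1(Q)$ and $E$ is lower semicontinuous in $W$, Fatou's lemma
along a.e.\ convergent subsequences gives
$\liminf_{\ep\to0}\int_QE(x,Y,W_\ep)\ge\int_QE(x,Y,W)$.
\end{proof}

\subsection{Existence of optimizers}

\begin{proposition}\label{prop:dual}
Problem (\ref{eq:PJ}) has a maximizer, problem (\ref{eq:PB}) has a unique
minimizer, and
\[
\sup_{\cK_0}\cA=\max_{\cK}J=\min_{\cK_1}\cB .
\]
If $(\phi,\gamma)$ is any maximizer and $(m,z)$ is the minimizer, then
$m\in L^q(Q)$ and
\begin{equation}\label{eq:opt}
E\bigl(x,(\gamma,D\phi),(m,z)\bigr)=0\ \hbox{ a.e.},\qquad
\lim_{\ep\to0}\mu(m_\ep)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi_n$, $\phi$ and $\gamma$ from Lemma~\ref{lem:seq}, and set
$Y_n=(P\phi_n,D\phi_n)$, $Y=(\gamma,D\phi)$. We omit the variable $x$ in $K$,
$\tL$ and $E$.

\medskip\noindent\textbf{Step 1.} We show that $(\phi,\gamma)\in\cK$ and
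$J(\phi,\gamma)\ge M$. Let $\xi\in X$ be nonnegative with $\partial_t\xi$ bounded.
Integrating by parts,
\[
\int_{\T^d}\phi_n(0)\xi(0)=\int_{\T^d}u_T\,\xi(T)
-\int_Q\bigl(\phi_n\partial_t\xi+\nu D\phi_n\cdot D\xi+\xi P\phi_n\bigr).
\]
Lemma~\ref{lem:seq}, with Fatou's lemma for $\xi(P\phi_n)^+$, yields
\[
\limsup_{n\to\infty}\int_{\T^d}\phi_n(0)\xi(0)\le\Lambda(\xi).
\]
The case $\xi(0)=0$ is (\ref{eq:sub}). The case $\xi=\chi_hm_0$, $h\to0$, gives
$\limsup\int m_0\phi_n(0)\le\langle\phi(0^+),m_0\rangle$. Since $K\le0$, Fatou's
lemma also gives $\limsup\int_QK(Y_n)\le\int_QK(Y)$. Adding these two inequalities,
we get $M\le J(\phi,\gamma)$.

\medskip\noindent\textbf{Step 2.} Define
\[
W=(m,z)=\nabla K(Y).
\]
By Lemma~\ref{lem:K}, $m\ge0$ and $\tL(W)=K(Y)-W\cdot Y$. Let $\psi\in\cK_0$,
$Z=(P\psi,D\psi)$ and $0<s<1$. By concavity,
\[
\Theta_s(y)=K\bigl((1-s)y+sZ\bigr)-(1-s)K(y)-sK(Z)\ge0\qquad(y\in\R^{1+d}).
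\]
The boundary term in $\cA$ is linear, and $(1-s)\phi_n+s\psi\in\cK_0$. Hence
\begin{align*}
\int_Q\Theta_s(Y_n)&=\cA\bigl((1-s)\phi_n+s\psi\bigr)-(1-s)\cA(\phi_n)-s\cA(\psi)\\
&\le M-(1-s)\cA(\phi_n)-s\cA(\psi).
\end{align*}
Letting $n\to\infty$, Fatou's lemma gives
$\int_Q\Theta_s(Y)\le s(M-\cA(\psi))$. As $s\to0$, almost everywhere,
\[
s^{-1}\Theta_s(Y)\to W\cdot(Z-Y)+K(Y)-K(Z)=E(Z,W).
\]
A second use of Fatou's lemma shows that
\begin{equation}\label{eq:key}
\int_QE\bigl((P\psi,D\psi),W\bigr)\le M-\cA(\psi)\qquad\hbox{for all }\psi\in\cK_0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $W\in\cK_1$ and $\cB(W)\le M$. Since
$Z$ and $K(Z)$ are bounded, (\ref{eq:key}) and (\ref{eq:super}) imply that
$\tL(W)$ and $W$ are integrable. After cancelling $\int_QK(Z)$, (\ref{eq:key})
becomes
\[
\int_Q\tL(W)+\int_{\T^d}m_0\psi(0)+\int_Q(mP\psi+z\cdot D\psi)\le M .
\]
Take $\psi=u_T+\lambda\xi$, with $\xi$ as in (\ref{eq:K1}). The left-hand side is
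an affine function of $\lambda\in\R$ which is bounded above, so its slope is zero.
This is exactly (\ref{eq:K1}). By (\ref{eq:mt}), its value at $\lambda=0$ is
$\cB(W)$.

\medskip\noindent\textbf{Step 4.} We have found that
$\cB(W)\le M\le J(\phi,\gamma)$. Since $J\le\cB$ on $\cK\times\cK_1$, both pairs
are optimal and the three values coincide. For any maximizer and any minimizer,
the right-hand side of (\ref{eq:gap}) vanishes, which gives (\ref{eq:opt}). By
point 3 of Lemma~\ref{lem:K}, every minimizer is therefore equal to $\nabla K(Y)$.
\end{proof}

\section{Weak solutions of the system of PDEs}

Here is the notion of solution of \cite[Definition 5.1]{AL}. Unless indicated,
$H_p$, $H_m$ and $g$ are evaluated at $(x,m,D\phi)$.

\begin{definition}\label{def:weak}
Let $\phi\in L^\beta(0,T;W^{1,\beta}(\T^d))$ and $0\le m\in L^q(Q)$. We call
$(\phi,m)$ a weak solution of (\ref{eq:HJ})-(\ref{eq:BC}) when:
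\begin{enumerate}
\item $D\phi=0$ a.e.\ in $\{m=0\}$, and the functions
$m^{-\alpha}|D\phi|^\beta1_{\{m>0\}}$, $m^{1-\alpha}|D\phi|^\beta$ and
$mL(x,m,H_p)$ are integrable on $Q$;
\item $P\phi\ge g$ and $\phi(T)\le u_T$ in the sense of (\ref{eq:sub});
\item $(m,mH_p)$ satisfies (\ref{eq:K1});
\item $\phi\in L^\infty(0,T;L^1(\T^d))$;
\item the following energy identity is satisfied:
\begin{equation}\label{eq:energy}
\int_Q\bigl(mL(x,m,H_p)+m^2H_m\bigr)+\int_{\T^d}m(T)u_T=\langle\phi(0^+),m_0\rangle .
\end{equation}
\end{enumerate}
\end{definition}

By point 1, (\ref{eq:f}) and (\ref{eq:super}), the functions $g$, $mH_p$ and
$m^2H_m=\alpha m^{1-\alpha}|D\phi|^\beta+mf-F$ are integrable, and
$g^-\le f(x,m)\in L^{q^*}(Q)$. Thus all the terms above make sense. In \cite{AL},
point 4 is written as
$\|\int\zeta\phi(\cdot)\|_{L^\infty(0,T)}\le C\|\zeta\|_\infty$ for all Lipschitz
$\zeta$; the two forms are equivalent, as one sees by taking $\zeta$ in a
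countable dense set.

\begin{theorem}\label{thm:char}
Let $(m,z)$ be the minimizer of (\ref{eq:PB}) and let $(\phi,\gamma)$ be any
maximizer of (\ref{eq:PJ}). Then $(\phi,m)$ is a weak solution of
(\ref{eq:HJ})-(\ref{eq:BC}), and almost everywhere
\[
z=mH_p(x,m,D\phi),\qquad\gamma\ge g(x,m,D\phi).
\]
Conversely, if $(\phi,m)$ is a weak solution, then $(m,mH_p(x,m,D\phi))$ is the
minimizer of (\ref{eq:PB}), and $(\phi,g(x,m,D\phi))$ is a maximizer of
(\ref{eq:PJ}).
\end{theorem}

\begin{proof}
Note first that if $E(x,(\gamma,D\phi),(m,z))=0$ a.e., then $\tL=mL(x,m,H_p)$ and
$K=-m^2H_m$ by Lemma~\ref{lem:K}. In that case, (\ref{eq:energy}) is the identity
$\cB(m,z)=J(\phi,\gamma)$.

Let $(m,z)$ and $(\phi,\gamma)$ be optimal. By Proposition~\ref{prop:dual},
$m\in L^q(Q)$, $E=0$ a.e.\ and $\cB(m,z)=J(\phi,\gamma)$. Point 2 of
Lemma~\ref{lem:K} gives $z=mH_p$, and shows that $mL(x,m,H_p)$ and
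$m^{1-\alpha}|D\phi|^\beta$ are integrable. Points 3, 4 and 5 of the definition
follow. On $\{m>0\}$ we have $\gamma=g$, so
$(1-\alpha)m^{-\alpha}|D\phi|^\beta=\gamma+f(x,m)$ is integrable there.

It remains to examine $\{m=0\}$, where $\gamma\ge\lim_{r\to0^+}g(x,r,D\phi)$. If
$\alpha>0$, this limit is $+\infty$ unless $D\phi=0$. Hence $D\phi=0$ and
$\gamma\ge g(x,0,0)$ a.e.\ on this set. If $\alpha=0$, then $z=mw$ with
$|w|=\beta|D\phi|^{\beta-1}$. By H4, $|w|^2\le\beta^2(1+|D\phi|^\beta)$, so
$(1+m)|w|^2\in L^1(Q)$, and the set $\{m=0\}$ is negligible by
Lemma~\ref{lem:pos}. In both cases point 1 holds and $\gamma\ge g$ a.e., which
implies point 2.

Conversely, let $(\phi,m)$ be a weak solution, and set $z=mH_p$, $\gamma=g$. Then
$(m,z)\in\cK_1$ and $(\phi,\gamma)\in\cK$, and $E=0$ a.e.\ by Lemma~\ref{lem:K}.
So (\ref{eq:energy}) says that $\cB(m,z)=J(\phi,\gamma)$. Since $J\le\cB$ on
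$\cK\times\cK_1$, both pairs are optimal.
\end{proof}

\begin{remark}
In \cite{AL}, the fact that $D\phi=0$ on $\{m=0\}$ is deduced from the infinite
slope of $m\mapsto mH(x,m,p)$ at $m=0$ when $p\ne0$. That argument requires
$\alpha>0$, and Lemma~\ref{lem:pos} supplies the case $\alpha=0$.
\end{remark}

\begin{theorem}\label{thm:main}
System (\ref{eq:HJ})-(\ref{eq:BC}) has one and only one weak solution.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:dual} and Theorem~\ref{thm:char} provide a solution. They
also show that any two solutions $(\phi_1,m)$ and $(\phi_2,m)$ have the same
density $m$ and the same flux $mH_p$. Since $p\mapsto|p|^{\beta-2}p$ is injective,
$D\phi_1=D\phi_2$ a.e.\ on $\{m>0\}$, and both gradients vanish a.e.\ on
$\{m=0\}$. Thus $\phi_1-\phi_2=c(t)$ with $c\in L^\infty(0,T)$, and
$\gamma=g(x,m,D\phi_i)$ does not depend on $i$.

Let $\mu_i$ be the form associated with the maximizer $(\phi_i,\gamma)$ in
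Lemma~\ref{lem:trace}, and let $\theta(t)=\int_0^tc(s)ds$. The function
$\theta m_\ep$ belongs to $X$ and vanishes at $t=0$. Since $m_\ep(t)$ has mass one,
\[
\mu_2(\theta m_\ep)-\mu_1(\theta m_\ep)=\int_Qc\,\partial_t(\theta m_\ep)
=\int_0^Tc(t)^2dt .
\]
On the other hand, the positivity of $\mu_i$ and (\ref{eq:opt}) give
$|\mu_i(\theta m_\ep)|\le\|\theta\|_\infty\,\mu_i(m_\ep)\to0$. Therefore $c=0$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AL}
Y.~Achdou and M.~Lauri\`ere, \emph{Mean field type control with congestion},
Appl. Math. Optim. \textbf{73} (2016), 393--418. Statement numbers refer to the
preprint arXiv:1504.01149.

\bibitem{AP}
Y.~Achdou and A.~Porretta, \emph{Mean field games with congestion}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 443--480.

\bibitem{BFY}
A.~Bensoussan, J.~Frehse, and P.~Yam, \emph{Mean field games and mean field type
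control theory}, Springer, New York, 2013.

\bibitem{CCN}
P.~Cardaliaguet, G.~Carlier, and B.~Nazaret, \emph{Geodesics for a class of
distances in the space of probability measures}, Calc. Var. Partial Differential
Equations \textbf{48} (2013), 395--420.

\bibitem{CGPT}
P.~Cardaliaguet, P.~J. Graber, A.~Porretta, and D.~Tonon, \emph{Second order mean
field games with degenerate diffusion and local coupling}, NoDEA Nonlinear
Differential Equations Appl. \textbf{22} (2015), 1287--1317.

\bibitem{CDL}
R.~Carmona, F.~Delarue, and A.~Lachapelle, \emph{Control of McKean-Vlasov dynamics
versus mean field games}, Math. Financ. Econ. \textbf{7} (2013), 131--166.

\bibitem{CM}
I.~Csisz\'ar and F.~Mat\'u\v{s}, \emph{Generalized minimizers of convex integral
functionals, Bregman distance, Pythagorean identities}, Kybernetika \textbf{48}
(2012), 637--689.

\bibitem{DS}
F.~Delbaen and W.~Schachermayer, \emph{A general version of the fundamental
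theorem of asset pricing}, Math. Ann. \textbf{300} (1994), 463--520.

\bibitem{GU}
D.~Gomes and M.~\"U\c{c}er, \emph{Existence and structure for first-order
time-dependent mean-field games with local couplings}, arXiv:2606.28378 (2026).

\bibitem{Gr}
P.~J. Graber, \emph{Weak solutions for mean field games with congestion},
arXiv:1503.04733 (2015).

\bibitem{Ko}
J.~Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad.
Sci. Hungar. \textbf{18} (1967), 217--229.

\bibitem{KS}
D.~Kramkov and W.~Schachermayer, \emph{The asymptotic elasticity of utility
functions and optimal investment in incomplete markets}, Ann. Appl. Probab.
\textbf{9} (1999), 904--950.

\bibitem{LL}
J-M. Lasry and P-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2}
(2007), 229--260.

\bibitem{PLL}
P-L. Lions, \emph{Cours du Coll\`ege de France}, 2007--2011.

\bibitem{OPS}
C.~Orrieri, A.~Porretta, and G.~Savar\'e, \emph{A variational approach to the mean
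field planning problem}, J. Funct. Anal. \textbf{277} (2019), 1868--1957.

\bibitem{Po}
A.~Porretta, \emph{Weak solutions to Fokker-Planck equations and mean field
games}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 1--62.

\bibitem{Ro}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, Princeton,
NJ, 1970.

\bibitem{To}
F.~Tops{\o}e, \emph{Information-theoretical optimization techniques}, Kybernetika
\textbf{15} (1979), 8--27.

\end{thebibliography}
}

\end{document}
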